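\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\dini}{\frac{\mathrm d^+}{\mathrm dt}}

\title{A short proof of global stability in a PDE-ODE model for acid-mediated tumor invasion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Li, Yao and Yu proved three global stability theorems for a model of acid-mediated tumor invasion with density-limited diffusion: one each for the heterogeneous state, the homogeneous tumor state and the healthy state. We prove all three by a single short argument, in their full parameter ranges and with exponential convergence in $L^\infty$. The acid converges because the dissipation of the Lyapunov functional contains an explicit sum of squares. The two cell densities are then treated one at a time by scalar comparison, without an auxiliary system of ODEs. The argument also removes the restriction $v_0\le1$ on the initial tumor density from the theorem on the healthy state.
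\end{abstract}

\section{Introduction}

This paper concerns the long time behavior of solutions to the cancer invasion model of McGillen, Gaffney, Martin and Maini \cite{McGillen},
\begin{equation}\label{model}
\begin{cases}
u_t=u(1-u-a_2v)-d_1uw, & x\in\Omega,\ t>0,\\
v_t=D\nabla\cdot((1-u)\nabla v)+rv(1-a_1u-v)-d_2vw, & x\in\Omega,\ t>0,\\
w_t=\Delta w+c(v-w), & x\in\Omega,\ t>0,\\
\partial_\nu v=\partial_\nu w=0, & x\in\partial\Omega,\ t>0,\\
(u,v,w)(x,0)=(u_0,v_0,w_0)(x), & x\in\Omega.
\end{cases}
\end{equation}
Here $\Omega\subset\mathbb R^n$ is a bounded smooth domain with outer normal $\nu$. The unknowns are the densities of healthy cells ($u$), tumor cells ($v$) and lactic acid ($w$).

The model describes a tumor that advances by releasing acid which is toxic to the surrounding tissue. It extends the model of Gatenby and Gawlinski \cite{GG}, the case $a_1=a_2=d_2=0$, by letting the two cell types compete and letting the acid harm the tumor as well. In both models the tumor diffusion degenerates as $u$ approaches $1$.

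The nontrivial constant steady states, and their linear stability as found in \cite{McGillen}, are as follows.
\begin{itemize}
\item The healthy state $(1,0,0)$ is linearly stable when $a_1>1$.
\item The homogeneous tumor state $(0,\tilde v,\tilde v)$, with $\tilde v=(1+d_2/r)^{-1}$, is linearly stable when $d_2/r<a_2+d_1-1$.
\item The heterogeneous state $(u^*,v^*,v^*)$, with
\[
u^*=1-(a_2+d_1)v^*,\qquad v^*=\frac{1-a_1}{1+d_2/r-a_1(a_2+d_1)},
\]
is positive and linearly stable when $a_1<1$ and $d_2/r>a_2+d_1-1$.
\end{itemize}

Our standing assumptions are that $D,d_1,d_2,r,c,a_1,a_2$ are positive and that
\begin{equation}\label{ini}
u_0,v_0,w_0\in W^{2,\infty}(\Omega),\qquad 0<u_0<1,\quad v_0>0,\quad w_0>0\quad\text{in }\bar\Omega.
\end{equation}
We write $\|\cdot\|$ for the norm of $L^\infty(\Omega)$. We say that a state $(\hat u,\hat v,\hat v)$ \emph{attracts all solutions exponentially} if, for all data satisfying \eqref{ini}, the solution of \eqref{model} is global and there are $C,\kappa>0$ such that
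\[
\|u(t)-\hat u\|+\|v(t)-\hat v\|+\|w(t)-\hat v\|\le Ce^{-\kappa t},\qquad t\ge0.
\]
Tao and Tello obtained a result of this kind by the rectangle method.

\begin{thmA}[\cite{TT}]
If $a_1<1$ and $a_2+d_1-1<d_2/r<1-a_1a_2-a_1d_1$, then the heterogeneous state attracts all solutions exponentially.
\end{thmA}

Li, Yao and Yu \cite{LYY} enlarged this range considerably and also treated the other two states. Our purpose is to give a simpler proof of their three theorems. The first concerns coexistence.

\begin{theorem}[{\cite[Theorem 1.1]{LYY}}]\label{thm1}
Let $a_1<1$ and $a_1a_2<1$, and put
\[
d_1^h=\left(\frac{1+\sqrt{1-a_1a_2}}{1-\sqrt{1-a_1}}\right)^2-a_2,\qquad
d_2^h=\frac14\left(\frac{a_1(a_2+d_1)}{1+\sqrt{1-a_1a_2}}+1+\sqrt{1-a_1a_2}\right)^2-1.
\]
The heterogeneous state attracts all solutions exponentially in each of the cases
\begin{enumerate}[(i)]
\item $d_1\le d_1^h$ and $d_2/r>a_2+d_1-1$;
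\item $d_1>d_1^h$ and $d_2/r>d_2^h$.
\end{enumerate}
\end{theorem}

The second gives conditions under which the tumor replaces the healthy tissue.

\begin{theorem}[{\cite[Theorem 1.2]{LYY}}]\label{thm2}
Let $a_1<1$, and put
\begin{gather*}
d_1^c=\frac{a_1a_2}{(1-\sqrt{1-a_1})^2}-a_2,\\
d_2^c=4\left(1-\sqrt{1-a_1}+\frac{a_1a_2}{(1-\sqrt{1-a_1})(a_2+d_1)}\right)^{-2}-1.
\end{gather*}
The homogeneous tumor state attracts all solutions exponentially in each of the cases
\begin{enumerate}[(i)]
\item $d_1\le d_1^c$ and $d_2/r<(a_2+d_1)/\max\{a_1a_2,1\}-1$;
\item $a_1a_2<1$, $d_1^c<d_1\le d_1^h$ and $d_2/r<a_2+d_1-1$;
\item $a_1a_2<1$, $d_1>d_1^h$ and $d_2/r<d_2^c$;
\item $a_1a_2\ge1$, $d_1>d_1^c$ and $d_2/r<d_2^c$.
\end{enumerate}
\end{theorem}

The third concerns extinction of the tumor. It is \cite[Theorem 1.3]{LYY} without the hypothesis $v_0\le1$ made there.

\begin{theorem}\label{thm3}
Let $a_1>1$ and $a_2<1$, and put
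\[
d_1^r=(1+\sqrt{1-a_2})^2-a_2,\qquad
d_2^r=\frac{a_1}4\left(\frac{a_2+d_1}{1+\sqrt{1-a_2}}+1+\sqrt{1-a_2}\right)^2-a_1.
\]
The healthy state attracts all solutions exponentially in each of the cases
\begin{enumerate}[(i)]
\item $d_1\le d_1^r$ and $d_2/r>a_1(a_2+d_1-1)$;
\item $d_1>d_1^r$ and $d_2/r>d_2^r$.
\end{enumerate}
\end{theorem}

We do not address the parameter ranges left open in \cite{LYY}. Later work, including an extension by the same authors to more general diffusion terms and results on traveling waves, is surveyed in the introduction of \cite{CGLW}.

The following remarks explain what the proof takes from earlier work and where it is simpler.
\begin{enumerate}
\item From \cite{LYY} we take the Lyapunov functional, which is of the classical Volterra type \cite{Hsu,BW}, and the plan of treating $w$ before $u$ and $v$. Returning to the functional to obtain a rate, once uniform convergence is known, is also an idea used in \cite{BW,LYY}.

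\item In \cite{LYY} the weights of the functional are found from a determinant and its discriminant, separately for each state. We reach the same conditions from one identity, \eqref{squares}, with explicit weights. The identity is suggested by Finsler's lemma \cite{Finsler}, but does not rely on it.

\item One application of Duhamel's formula bounds $\|w-\hat v\|$ by the decrease of the functional; see \eqref{wE}. This gives both the convergence of $w$ and its rate. The parabolic H\"older estimates, the gradient bound and the fractional Sobolev interpolation of \cite{LYY} are not needed.

\item The largest saving is in the uniform convergence of $u$ and $v$. In \cite{LYY} this step uses three coupled nonautonomous ODE systems and comparison lemmas for each. It then requires a trapping argument for the heterogeneous state and a phase plane analysis for the other two. We use only the scalar logistic equation, and obtain two linear inequalities between the upper limits of the errors which force both to vanish (Lemma \ref{uv}). No uniform positive lower bound on $u$ or $v$ has to be proved first. This way of using upper and lower limits is known as eventual comparison; see Black, Lankeit and Mizukami \cite{BLM}.
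\end{enumerate}

The outside results we use are the local existence theorem of \cite{TT}, the comparison principle for a single parabolic equation, and the smoothing estimate for the Neumann heat semigroup. Section 2 draws the consequences we need from them. Section 3 proves a stability criterion for an arbitrary constant steady state, and Sections 4, 5 and 6 check its hypotheses for Theorems \ref{thm1}, \ref{thm2} and \ref{thm3}.

\section{Preliminary results}

We begin with the local theory of Tao and Tello. In the notation $C^{i,j}$, the indices count derivatives in $x$ and $t$.

\begin{lemma}[\cite{TT}]\label{local}
Under \eqref{ini}, problem \eqref{model} has a unique classical solution on a maximal interval $[0,T)$, with
\[
u\in C^{1,1}(\bar\Omega\times[0,T)),\qquad v,w\in C^0(\bar\Omega\times[0,T))\cap C^{2,1}(\bar\Omega\times(0,T)).
\]
In $\Omega\times(0,T)$ it satisfies $0<u<1$ and $0<v,w\le\max\{1,\|v_0\|,\|w_0\|\}$. If $T<\infty$, then $\limsup_{t\nearrow T}\|u(t)\|=1$.
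\end{lemma}

From now on $C$ denotes positive constants that may depend on the solution but not on $t$. Since $u_t\le1-u$, we have $1-u\ge(1-\|u_0\|)e^{-t}$. Hence $T=\infty$, and on bounded time intervals the operator
\[
L\varphi=D\nabla\cdot((1-u)\nabla\varphi)
\]
is uniformly elliptic with bounded coefficients. The usual comparison principle therefore holds for $\partial_t-L$ with Neumann boundary conditions. From $u_t\ge-Cu$ and $v_t\ge Lv-Cv$ we see that $u,v>0$ on all of $\bar\Omega\times[0,\infty)$.

We compare only with functions of $t$. These are annihilated by $L$, so a possible degeneracy as $t\to\infty$ does no harm. We write $s_+=\max\{s,0\}$, and $\dini$ for the upper right Dini derivative.

\begin{lemma}\label{comparison}
Let $\mathcal L$ be $0$ or $L$, let $\omega,\mu>0$, and let $h$ be bounded and continuous on $\bar\Omega\times[0,\infty)$. Below, $\varphi$ is a classical solution, with $\partial_\nu\varphi=0$ if $\mathcal L=L$.
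\begin{enumerate}[(a)]
\item If $\varphi_t=\mathcal L\varphi+\omega\varphi(h-\varphi)$ and $\varphi>0$ on $\bar\Omega\times[0,\infty)$, then
\[
\limsup_{t\to\infty}\max_{\bar\Omega}\varphi\le\Big(\limsup_{t\to\infty}\max_{\bar\Omega}h\Big)_+,\qquad
\liminf_{t\to\infty}\min_{\bar\Omega}\varphi\ge\liminf_{t\to\infty}\min_{\bar\Omega}h.
\]
\item If $\varphi_t=\mathcal L\varphi+\omega(h-\mu\varphi)$, then $\dini\|\varphi\|\le\omega(\|h\|-\mu\|\varphi\|)$ for $t>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Suppose $h\le K$ for $t\ge s$, with $K$ constant. The solution of $y'=\omega y(K-y)$ with $y(s)=\max\varphi(s)$ is an upper solution, and it tends to $K_+$. If instead $h\ge K$ for $t\ge s$, the solution with $y(s)=\min\varphi(s)>0$ is a lower solution, and it also tends to $K_+$.

(b) Let $y'=\omega(\|h(t)\|-\mu y)$ with $y(s)=\|\varphi(s)\|$. Then $-y\le\varphi\le y$ for $t\ge s$, so $\dini\|\varphi\|\le y'(s)$ at $t=s$.
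\end{proof}

Part (a), with $\varphi=v$ and $h=1-a_1u-d_2w/r\le1$, gives
\begin{equation}\label{vle1}
\limsup_{t\to\infty}\|v(t)\|\le1.
\end{equation}
The last lemma of this section turns integral control of $v$ into uniform control of $w$.

\begin{lemma}\label{smoothing}
For every constant $\hat v$ there is $C$ such that
\[
\|w(2t)-\hat v\|\le Ce^{-ct}+C\left(\int_t^{2t}\!\!\int_\Omega(v-\hat v)^2\dd x\dd s\right)^{\frac1{n+1}},\qquad t>0.
\]
\end{lemma}

\begin{proof}
With $V=v-\hat v$ and $W=w-\hat v$, Duhamel's formula reads
\[
W(2t)=e^{-ct}e^{t\Delta}W(t)+c\int_0^te^{-cs}e^{s\Delta}V(2t-s)\dd s.
\]
The first term is at most $Ce^{-ct}$ in norm. For the second we use the standard bound
\[
\|e^{s\Delta}\varphi\|\le C\big(1+s^{-\frac n{2(n+1)}}\big)\|\varphi\|_{L^{n+1}(\Omega)},\qquad s>0,
\]
for the Neumann heat semigroup (see \cite[Lemma 1.3]{Winkler}). The function $e^{-cs}(1+s^{-\frac n{2(n+1)}})$ belongs to $L^{(n+1)/n}(0,\infty)$. By H\"older's inequality in $s$, the second term is thus at most $C\|V\|_{L^{n+1}(\Omega\times(t,2t))}$ in norm. Finally, $|V|^{n+1}\le CV^2$ because $V$ is bounded.
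\end{proof}

\section{A criterion for all three states}

We abbreviate
\[
\delta=\frac{d_2}r,\qquad m=a_2+d_1,\qquad f(\tau)=\tau+\frac{a_1a_2}\tau,\qquad g(\tau)=\tau+\frac{a_1m}\tau\qquad(\tau>0).
\]
Recall that, for $b>0$, the function $\tau+b/\tau$ decreases strictly to its minimum $2\sqrt b$ at $\tau=\sqrt b$ and increases strictly afterwards.

\begin{prop}\label{criterion}
Let $(\hat u,\hat v,\hat v)$ be a nonnegative constant steady state of \eqref{model}, and put
\[
p=\hat u+m\hat v,\qquad q=a_1\hat u+(1+\delta)\hat v.
\]
This state attracts all solutions exponentially provided that
\begin{itemize}
\item[\rm(H1)] $p>1$ if $\hat u=0$, and $q>1$ if $\hat v=0$;
\item[\rm(H2)] $a_1a_2<pq$;
\item[\rm(H3)] $g(\tau)<2\sqrt{p(q+\delta)}$ for some $\tau\in(0,\rho]$, where $\rho=\sqrt{pq}+\sqrt{pq-a_1a_2}$ is the larger root of $f=2\sqrt{pq}$.
\end{itemize}
\end{prop}

We assume (H1)--(H3) for the rest of this section. The steady state equations say that $p=1$ if $\hat u>0$, and that $q=1$ if $\hat v>0$. Thus $p,q\ge1$. With $U=u-\hat u$, $V=v-\hat v$ and $W=w-\hat v$, the system becomes
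\begin{equation}\label{shifted}
\begin{cases}
u_t=-u\,(p-1+U+a_2V+d_1W),\\
v_t=Lv-rv\,(q-1+a_1U+V+\delta W),\\
w_t=\Delta w+c(V-W).
\end{cases}
\end{equation}
In any term with the factor $p-1$ we may interchange $U$ and $u$, since $\hat u=0$ unless $p=1$. The same applies to $q-1$, $V$ and $v$.

\subsection{$L^\infty$ convergence of $w$}

For $s>0$ let $H_a(s)=s-a-a\ln(s/a)$ if $a>0$, and $H_0(s)=s$. In both cases $H_a'(s)=(s-a)/s$, and the inequality $\ln z\le z-1$ gives
\begin{equation}\label{H}
0\le H_a(s)\le(s-a)^2/s.
\end{equation}

\begin{lemma}\label{lyapunov}
There are $\beta,\eta,\varepsilon,t_0>0$ such that the functions
\begin{align*}
E(t)&=\int_\Omega\Big(H_{\hat u}(u)+\frac\beta rH_{\hat v}(v)+\frac\eta{2c}W^2\Big)\dd x,\\
F(t)&=\int_\Omega\big(U^2+V^2+W^2+(p-1)u+(q-1)v\big)\dd x
\end{align*}
satisfy $E'\le-\varepsilon F$ for $t\ge t_0$.
\end{lemma}

Integrating this inequality over $(t,2t)$ and using Lemma \ref{smoothing}, we get
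\begin{equation}\label{wE}
\|W(2t)\|\le Ce^{-ct}+C\big(E(t)-E(2t)\big)^{\frac1{n+1}},\qquad t\ge t_0.
\end{equation}
Since $E$ is nonnegative and eventually nonincreasing, it has a finite limit. Therefore
\begin{equation}\label{wto0}
\|W(t)\|\to0\quad\text{as }t\to\infty.
\end{equation}

\begin{proof}[Proof of Lemma \ref{lyapunov}]
Multiply the equations in \eqref{shifted} by $U/u$, $\beta V/(rv)$ and $\eta W/c$, add them and integrate. The diffusion terms contribute
\[
-\frac{\beta D\hat v}r\int_\Omega(1-u)\frac{|\nabla v|^2}{v^2}\dd x-\frac\eta c\int_\Omega|\nabla w|^2\dd x\le0.
\]
Hence
\begin{equation}\label{Eprime}
E'\le-\int_\Omega\big(Q+(p-1)u(1-u)+\beta(q-1)v(1-v)\big)\dd x,
\end{equation}
where, with $\alpha=a_2+a_1\beta$,
\[
Q=pU^2+\alpha UV+d_1UW+\beta qV^2+(\beta\delta-\eta)VW+\eta W^2.
\]
We set
\[
A=\beta q-\frac{\alpha^2}{4p},\qquad B=\beta(q+\delta)-\frac{(\alpha+d_1)^2}{4p},\qquad\eta=A+B+\frac{d_1^2}{4p}.
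\]
Comparing coefficients shows that
\begin{equation}\label{squares}
Q=p\Big(U+\frac{\alpha V+d_1W}{2p}\Big)^2+A(V-W)^2+BW^2.
\end{equation}

Next we choose $\beta$. The minimum of $g$ on $(0,\rho]$ is attained at $\tau_0=\min\{\rho,\sqrt{a_1m}\}$, and $\sqrt{a_1a_2}<\tau_0\le\rho$. By (H3), any $\tau$ slightly smaller than $\tau_0$ satisfies
\[
f(\tau)<2\sqrt{pq},\qquad g(\tau)<2\sqrt{p(q+\delta)}.
\]
Take $\beta=(\tau/a_1)^2$. Then $\alpha=\sqrt\beta f(\tau)$ and $\alpha+d_1=\sqrt\beta g(\tau)$, so these two inequalities say that $A>0$ and $B>0$. Thus $\eta>0$ and $Q$ is positive definite.

Finally, fix $\theta\in(0,1)$ so small that $Q_\theta=Q-\theta(p-1)U^2-\theta\beta(q-1)V^2$ is still positive definite. The integrand in \eqref{Eprime} equals
\[
Q_\theta+(p-1)u\big[1-(1-\theta)u\big]+\beta(q-1)v\big[1-(1-\theta)v\big].
\]
By \eqref{vle1} we have $u,v\le1+\theta$ for large $t$, and then both brackets are at least $\theta^2$. The lemma follows.
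\end{proof}

\subsection{$L^\infty$ convergence of $u,v$}

\begin{lemma}\label{uv}
We have $\|U(t)\|+\|V(t)\|\to0$ as $t\to\infty$.
\end{lemma}

\begin{proof}
Let $X=\limsup_{t\to\infty}\|U\|$ and $Y=\limsup_{t\to\infty}\|V\|$; both are finite. We have $u_t=u(h-u)$ with $h=\hat u-(p-1)-a_2V-d_1W$. By \eqref{wto0} and Lemma \ref{comparison}(a),
\[
\hat u-(p-1)-a_2Y\le\liminf_{t\to\infty}\min_{\bar\Omega}u\le\limsup_{t\to\infty}\max_{\bar\Omega}u\le\big(\hat u-(p-1)+a_2Y\big)_+.
\]
If $\hat u>0$, then $p=1$ and this gives $X\le a_2Y$. If $\hat u=0$, then $X\le1$, and either $X=0$ or $pX\le X+p-1\le a_2Y$. So $pX\le a_2Y$ in every case.

The same argument applies to $v$, with $h=\hat v-(q-1)-a_1U-\delta W$; when $\hat v=0$, the bound $Y\le1$ is \eqref{vle1}. Thus
\[
pX\le a_2Y,\qquad qY\le a_1X.
\]
Since $a_1a_2<pq$, it follows that $X=Y=0$.
\end{proof}

Only the exponential rate is left.

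\begin{proof}[Proof of Proposition \ref{criterion}]
If $\hat u>0$, then \eqref{H} and Lemma \ref{uv} give $H_{\hat u}(u)\le CU^2$ for large $t$. If $\hat u=0$, then $H_{\hat u}(u)=u\le C(p-1)u$ by (H1). The same holds for $v$, so $E\le CF$ for large $t$. By Lemma \ref{lyapunov}, $E$ decays exponentially, and by \eqref{wE} so does $\|W\|$.

Put $\mu_1=\hat u+p-1$ and $\mu_2=\hat v+q-1$, which are positive by (H1). The first two equations in \eqref{shifted} read
\begin{align*}
U_t&=-\mu_1U-a_2\hat uV-U(U+a_2V)-d_1uW,\\
V_t&=LV+r\big[-\mu_2V-a_1\hat vU-V(V+a_1U)-\delta vW\big].
\end{align*}
We have $a_1a_2\hat u\hat v<\mu_1\mu_2$. Indeed, this is obvious if $\hat u\hat v=0$, and otherwise $p=q=1$ and it is (H2). So we can fix $\lambda>0$ with $a_2\hat u<\lambda\mu_2$ and $\lambda a_1\hat v<\mu_1$. By Lemma \ref{comparison}(b), the continuous function $M=\|U\|+\frac\lambda r\|V\|$ satisfies
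\[
\dini M\le-(\mu_1-\lambda a_1\hat v)\|U\|-(\lambda\mu_2-a_2\hat u)\|V\|+CM^2+C\|W\|.
\]
As $M\to0$, there is $\kappa>0$ such that $\dini M\le-\kappa M+C\|W\|$ for large $t$. Hence $M$ decays exponentially as well.
\end{proof}

\section{The heterogeneous state}

In this section and the next, $a_1<1$ and we put $\sigma=(1-\sqrt{1-a_1})\sqrt m$. Since $a_1m/\sigma=(1+\sqrt{1-a_1})\sqrt m$, we have
\begin{equation}\label{sigma}
g(\sigma)=2\sqrt m,\qquad\sigma<\sqrt{a_1m}.
\end{equation}
When $a_1a_2<1$, let $\rho_1=1+\sqrt{1-a_1a_2}$ be the larger root of $f=2$. The condition $d_1\le d_1^h$ then means $\sigma\le\rho_1$.

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $\tau=\min\{\sigma,\rho_1\}$. In case (i), $\tau=\sigma$ and $g(\tau)=2\sqrt m$. In case (ii), $\tau=\rho_1$ and $g(\tau)=2\sqrt{1+d_2^h}$. So in both cases the hypothesis on $d_2$ says that
\begin{equation}\label{gtau}
g(\tau)<2\sqrt{1+\delta}.
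\end{equation}
By \eqref{sigma}, $g(\tau)\ge g(\sigma)=2\sqrt m$, whence $m<1+\delta$. Consequently
\[
u^*=\frac{1+\delta-m}{1+\delta-a_1m}>0,\qquad v^*=\frac{1-a_1}{1+\delta-a_1m}>0.
\]
For this state $p=q=1$ and $\rho=\rho_1$. Now (H1) is void, (H2) is assumed, and (H3) is \eqref{gtau}. Proposition \ref{criterion} applies.
\end{proof}

\section{The homogeneous tumor state}

\begin{proof}[Proof of Theorem \ref{thm2}]
Here $p=m/(1+\delta)$ and $q=1$, so $p(q+\delta)=m$. By \eqref{sigma}, $g(\tau)<2\sqrt m$ for $\tau$ slightly larger than $\sigma$. Hence (H1)--(H3) follow once we know that
\begin{equation}\label{need}
p>\max\{1,a_1a_2\}\qquad\text{and}\qquad\sigma<\rho=\sqrt p+\sqrt{p-a_1a_2}.
\end{equation}

In case (i), the hypotheses read $\sigma^2\le a_1a_2$ and $p>\max\{1,a_1a_2\}$, so $\sigma<\sqrt p<\rho$.

In case (ii), we have $p>1>a_1a_2$ and $\sigma\le\rho_1<\rho$.

In cases (iii) and (iv), note that $1+d_2^c=4m/f(\sigma)^2$. The hypothesis $\delta<d_2^c$ therefore reads $f(\sigma)<2\sqrt p$. This gives $p>a_1a_2$, because $f\ge2\sqrt{a_1a_2}$, and it gives $\sigma<\rho$. In case (iv) we conclude that $p>a_1a_2\ge1$. In case (iii) we have $\sigma>\rho_1$, so $f(\sigma)>2$ and again $p>1$.

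Thus \eqref{need} holds in every case, and Proposition \ref{criterion} applies.
\end{proof}

\section{The healthy state}

\begin{proof}[Proof of Theorem \ref{thm3}]
Here $p=1$ and $q=a_1$, so (H1) and (H2) are the hypotheses $a_1>1$ and $a_2<1$. Moreover, $\rho=\sqrt{a_1}\,(1+\sqrt{1-a_2})$. In case (i), the hypotheses read
\[
\sqrt{a_1m}\le\rho,\qquad g(\sqrt{a_1m})=2\sqrt{a_1m}<2\sqrt{a_1+\delta}.
\]
In case (ii), $g(\rho)=2\sqrt{a_1+d_2^r}<2\sqrt{a_1+\delta}$. So (H3) holds in both cases, and Proposition \ref{criterion} applies.
\end{proof}

\end{document}
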